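\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Mb}{\mathbb M}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\nin}{n_{\mathrm{in}}}
\newcommand{\Tk}{T_{\mathrm{kin}}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dirac}{\boldsymbol{\delta}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\beta}
\newcommand{\jb}[1]{\langle #1\rangle}
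\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{A short derivation of the wave kinetic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Deng and Hani that derives the wave kinetic equation from the cubic nonlinear Schr\"odinger equation at the kinetic timescale, in dimensions $d\geq3$ and under the scaling law $\alpha=L^{-1}$. It covers both Gaussian and unimodular data, gives a power rate of convergence, and uses a single Diophantine condition on the torus.

We keep the diagrammatic expansion and change the way it is estimated. All critical parts of a diagram are summed together at fixed times, by one bound on Gauss sums. The rest is counted by a greedy procedure with three rules. The linearized equation is solved by differentiating the expansion in the initial data and using the symplectic form.
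\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Wave turbulence theory predicts that the mean energy spectrum of a large system of weakly interacting waves obeys a closed equation, the \emph{wave kinetic equation}. The prediction concerns a limit in which the size $L$ of the system grows, the strength $\alpha$ of the interaction decreases, and time is measured in units of $\alpha^{-2}$. Justifying it from the underlying dispersive equation is the counterpart, for waves, of Lanford's derivation of the Boltzmann equation.

For the cubic Schr\"odinger equation this was achieved by Deng and Hani \cite{DH}. The difficulty is that, at the kinetic time, each order of perturbation theory gains only a small constant. The expansion must therefore be carried to an order that grows with $L$. There are then factorially many diagrams, and the largest of them cannot afford a logarithmic loss per vertex. The purpose of this paper is to prove the same theorem by a much shorter argument.

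\subsection{Statement of the main result}
\subsubsection{The microscopic system}
Let $d\geq3$ and $\beta\in(\Rb^+)^d$. Put $\ip xy=\sum_j\beta^jx^jy^j$, $|x|_\beta^2=\ip xx$ and $\Delta_\beta=(2\pi)^{-1}\sum_j\beta^j\partial_j^2$. On the torus $[0,L]^d$ consider
\begin{equation}\label{nls}\tag{NLS}
(i\partial_t-\Delta_\beta)u+\lambda^2|u|^2u=0,\qquad u(t,x)=L^{-d}\sum_{\xi\in L^{-1}\Zb^d}\widehat u(t,\xi)e^{2\pi i\xi\cdot x},
\end{equation}
with the random data
\begin{equation}\label{dat}\tag{DAT}
\widehat u(0,\xi)=\sqrt{\nin(\xi)}\,\eta_\xi .
\end{equation}
Here $\nin\geq0$ is a Schwartz function. The $\eta_\xi$ are independent, and are either all standard complex Gaussians or all uniform on the unit circle. We take $\lambda=L^{(d-1)/2}$. The strength of the nonlinearity is then $\alpha=\lambda^2L^{-d}=L^{-1}$, and the kinetic time is $\Tk=1/(2\alpha^2)=L^2/2$. Our only assumption on the torus is
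\begin{equation}\label{dio}
\inf_{0\neq K\in\Zb^2}|K|^2\,|\beta^1K^1+\beta^2K^2|>0 .
\end{equation}

\subsubsection{The wave kinetic equation}
Given functions $f_1,f_2,f_3$ on $\Rb^d$, write $(\xi_1,\xi_2,\xi_3)=(\xi+x,\xi+x+y,\xi+y)$ and
\begin{multline}\label{Phi}
\Phi(\xi,x,y)=f_1(\xi_1)f_2(\xi_2)f_3(\xi_3)-f_1(\xi)f_2(\xi_2)f_3(\xi_3)\\+f_1(\xi_1)f_2(\xi)f_3(\xi_3)-f_1(\xi_1)f_2(\xi_2)f_3(\xi).
\end{multline}
The wave kinetic equation is
\begin{equation}\label{wke}\tag{WKE}
\partial_tn=\Kc(n,n,n),\quad n(0)=\nin,\qquad \Kc(f_1,f_2,f_3)(\xi)=\int\Phi(\xi,x,y)\,\dirac(2\ip xy)\dd x\dd y .
\end{equation}
Its local solution $n(t,\xi)$ is the sum of a convergent power series in $t$, as we show in Section \ref{secreg}.

\subsubsection{The main result}
\begin{thm}[Deng--Hani]\label{main}
Let $d\geq3$, let $\beta$ satisfy \eqref{dio}, and let $\nin\geq0$ be Schwartz. Let $\delta>0$ be small depending on $(d,\beta,\nin)$, and let $A\geq40d$. Then for all sufficiently large $L$ the problem \eqref{nls}--\eqref{dat} has a smooth solution on $[0,\delta\Tk]$ with probability at least $1-L^{-A}$, and
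\[
\sup_{t\in[0,\delta]}\ \sup_{\xi\in L^{-1}\Zb^d}\big|\Eb|\widehat u(t\Tk,\xi)|^2-n(t,\xi)\big|\leq L^{-\nu}
\]
for some $\nu=\nu(d)>0$. Inside the expectation, $\widehat u$ is set to zero when there is no such solution.
\end{thm}

Condition \eqref{dio} follows from the first of the genericity conditions in \cite[Lemma A.1]{DH}, so this statement contains \cite[Theorem 1.1]{DH}. The other genericity conditions are not needed, and $\delta$ does not depend on $A$.

\subsection{Comments on Theorem \ref{main}}
\subsubsection{Background work}
Lukkarinen and Spohn \cite{LS} reached the kinetic time for equilibrium correlations on the lattice. Out of equilibrium, the onset of \eqref{wke} was shown by Buckmaster, Germain, Hani and Shatah \cite{BGHS}. Times $L^{-\varepsilon}\Tk$ were reached by Deng and Hani \cite{DH0} and by Collot and Germain \cite{CG}. After \cite{DH}, where the Gaussian case is written out, Deng and Hani treated other laws \cite{DH2}, other scaling laws \cite{DH3} and long times \cite{DH4}. We do not address the last two extensions.

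These later papers build on the machinery of \cite{DH}, and so does recent work on other models such as \cite{VW}. Bruned and Clarisse \cite{BC} showed that the counting algorithm of \cite{DH} constructs a spanning tree in the manner of Kruskal. Their work explains that algorithm but does not replace it. We know of no earlier proof of Theorem \ref{main} that avoids it.

\subsubsection{Ideas taken from earlier work}
The overall plan is that of \cite{DH}. From there we take the molecules, the list of three critical structures, the cancellation along chains, the good and bad vectors, and the aim of a \emph{rigidity theorem} that gains a power of $L$ for each remaining atom. Deleting bridges and monitoring the atoms of degree three also come from \cite{DH}. Cutting atoms comes from \cite{DH3}. Gains that grow with the complexity of a diagram go back to \cite{ESY}, and sorting vertices by their number of free momenta to \cite{LS}.

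Diagrams were estimated at fixed times, term by term and in the continuum, in \cite{BCEP}, and their time ordering is exploited in \cite{HSZ}. Lemma \ref{gauss} is a variant of standard estimates for Weyl sums \cite{Bou,DGG,BGHS}. The word ``melon'' comes from tensor models \cite{BGRR}. Using the symplectic form to invert the derivative of an approximate solution is a familiar device in KAM theory \cite{LGJV}.

No result of these papers is used below. Apart from textbook facts, we quote only hypercontractivity \cite{Nel,Wei}: for either law, a polynomial $P$ of degree at most $q$ in the $\eta_\xi,\overline{\eta_\xi}$ satisfies
\begin{equation}\label{hyper}
\|P\|_{L^p(\Pb)}\leq(p-1)^{q/2}\|P\|_{L^2(\Pb)},\qquad p\geq2 .
\end{equation}

\subsection{A high-level sketch of the proof}
Section \ref{secsetup} writes second moments as sums over graphs. In Section \ref{secstruct} we remove from each graph its melons and the middle parts of its long chains and ladders, leaving a \emph{core}. There are three simplifications.

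\smallskip
\emph{(1) The core is counted greedily} (Section \ref{secrig}). We first cut all atoms with unfavourable arithmetic. What is left is peeled one atom at a time by three rules, using only counts of two or three vectors. This replaces the algorithm of \cite[Section 9]{DH}, which has more than twenty kinds of steps.

\smallskip
\emph{(2) The removed parts are summed before any time is integrated} (Section \ref{secupper}). At fixed times their phase decouples, and every weight is a superposition of characters. The sum is then a product of Gauss sums, whose size is integrable in time with no logarithmic loss. One lemma handles melons, chains, ladders and the corrections for unimodular data. It also shows that the two atoms of a melon are almost simultaneous, and \eqref{wke} follows by looking at the latest melon (Section \ref{secreg}). This replaces the analysis of time integrals in \cite[Sections 5--8 and 10]{DH}.

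\smallskip
\emph{(3) The remainder needs no new expansion} (Section \ref{seclin}). The derivative of the approximate solution with respect to its data almost solves the linearized equation, and its symplectic adjoint almost inverts it. This replaces the estimates for powers of a random operator in \cite[Sections 11--12]{DH}.

\smallskip
Section \ref{secend} finishes the proof. The number theory is in Appendix \ref{app}.

\section{Basic setup}\label{secsetup}
\subsection{Preliminary reductions}
From now on frequencies $k$ lie in $\Zb^d$ and $t\in[0,\delta]$. Put $e(z)=e^{2\pi iz}$, $\omega(k)=|k|_\beta^2/2$ and $\mu=L^{1-d}/2$. With the conserved quantity $M=\sum_\xi|\widehat u(t,\xi)|^2$, let
\[b_k(t)=e^{-2i\mu Mt}\,\widehat u(t\Tk,k/L),\qquad b(t,x)=\sum_kb_k(t)e(k\cdot x).\]
Then \eqref{nls} is equivalent to the following equation on the unit torus:
\begin{equation}\label{beq}
\partial_tb=iDb+\Nc(b,b,b),\qquad \Nc(f,g,h)_k=i\mu\sum_{x,y\in\Zb^d}\epsilon(x,y)f_{k+x}\overline{g_{k+x+y}}\,h_{k+y}.
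\end{equation}
Here $D$ is the multiplier $2\pi\omega(k)$ and $\epsilon(x,y)=1-\one_{x=0}-\one_{y=0}$. Thus $\Nc(b,b,b)=i\mu(|b|^2-2\|b\|_{L^2}^2)b$.

Throughout, $\chi$ denotes a product of smooth one-dimensional cutoffs with values in $[0,1]$, equal to $1$ on a large fixed cube. Let $n_L(\xi)=\chi(\xi/L)^2\nin(\xi)$, which is Schwartz uniformly in $L$. Define the truncated data $\phi_k=\sqrt{n_L(k/L)}\,\eta_{k/L}$, supported in $|k|\leq CL^2$, and the iterates
\begin{equation}\label{iter}
b^{(0)}(t)=e^{itD}\phi,\qquad b^{(n)}(t)=\sum_{n_1+n_2+n_3=n-1}\int_0^te^{i(t-t')D}\Nc(b^{(n_1)},b^{(n_2)},b^{(n_3)})(t')\dd t'.
\end{equation}
The approximate solution is $b_*=\sum_{n\leq N}b^{(n)}$, where $N=\lfloor(\log L)^2\rfloor$.

\subsection{Molecules and trees}
\begin{df}
A \emph{molecule} $\Mb$ of order $n$ is a connected directed graph with $n$ \emph{atoms} and one further vertex, the \emph{root}. Loops and multiple edges are allowed. Edges are called \emph{bonds} and their ends \emph{slots}. Each atom has two incoming and two outgoing slots, and the root has one of each. A \emph{labelling} numbers the atoms, and orders the two incoming and the two outgoing slots of each atom.

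A \emph{decoration} assigns a momentum $k_\ell\in\Zb^d$ to each bond. Both slots of the root must carry a given vector $k$, and at each atom the incoming and outgoing momenta must have the same sum. We put
\[\Omega_v=\sum_{\text{incoming}}\omega(k_\ell)-\sum_{\text{outgoing}}\omega(k_\ell).\]
There are two ways to match the incoming slots of an atom $v$ with the outgoing ones. Matched momenta differ by $\pm x$ in one matching and by $\pm y$ in the other. We call $x,y$ the \emph{gaps} of $v$ and put $\epsilon_v=\epsilon(x,y)$. Note that $\Omega_v=\pm\ip xy$.
\end{df}

Let $T$ be a spanning tree of $\Mb$, rooted at the root. Put $\zeta_v=1$ if the bond joining $v$ to its parent leaves $v$, and $\zeta_v=-1$ otherwise. Let $D_T$ be the set of times $(t_v)$ with $0<t_v<t_{\mathrm{parent}(v)}$, where the root has time $t$. The atoms form two \emph{branches}, descending from the incoming and from the outgoing slot of the root. Let $\Pc$ be a family, possibly empty, of disjoint sets of bonds outside $T$, each with at least two elements. Its \emph{excess} is $r=\sum_{B\in\Pc}(|B|-1)$. Define
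\begin{equation}\label{amp}
\Ac(\Mb,\Pc,T)=(i\mu)^n\prod_v\zeta_v\int_{D_T}\sum\ \prod_v\epsilon_v\,e(t_v\Omega_v)\prod_{\ell\notin T}n_L(k_\ell/L)\ \prod_v\mathrm dt_v,
\end{equation}
where the sum is over the decorations that are constant on each $B\in\Pc$.

\begin{lem}\label{expand}
For $n=n_++n_-$ we have
\begin{equation}\label{corr}
\Eb\,b_k^{(n_+)}(t)\overline{b_k^{(n_-)}(t)}=\frac1{2^nn!}\sum_{\Mb}\sum_\Pc c_\Pc\sum_T\Ac(\Mb,\Pc,T).
\end{equation}
Here $\Mb$ runs over labelled molecules of order $n$, and $T$ over spanning trees that avoid $\Pc$ and have branches of sizes $n_\pm$. The coefficients satisfy $c_\varnothing=1$ and $\sum_{\Pc\text{ of excess }r}|c_\Pc|\leq(2n+1)^{6r}$.

The second moments of $\partial b_k^{(n_+)}/\partial\phi_{k'}$ and $\partial b_k^{(n_+)}/\partial\overline{\phi_{k'}}$ are given by the same formula, with $n_-=n_+$ and an extra sum over a \emph{marked} bond $\ell$. This bond lies outside $T$ and $\Pc$, joins the two branches in a prescribed direction, and has weight $\one_{k_\ell=k'}$ in place of $n_L(k_\ell/L)$.
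\end{lem}
\begin{proof}
Iterating \eqref{iter} writes $e^{-itD}b^{(n_\pm)}$ as a sum over ordered ternary trees. Represent each unconjugated factor by an incoming slot and each conjugated factor by an outgoing slot, and join the two trees at a root. In the Gaussian case, Wick's formula pairs the free incoming slots with the free outgoing ones. We call two trees with such a pairing a \emph{couple}. It defines a pair $(\Mb,T)$ and contributes $\Ac(\Mb,\varnothing,T)$. Conversely a labelled $(\Mb,T)$ defines a couple: at each atom, the middle child occupies the other slot with the direction of the parent slot, and the remaining two children are ordered by the labelling. Each couple arises $2^nn!$ times.

For unimodular data, each pairing has the extra factor $\prod_{k''}1/q(k'')!$, where $q(k'')$ is the number of pairs with momentum $k''$. Define $c_q$ by $1/q!=\sum\prod_Bc_{|B|}$, the sum being over partitions of a set of $q$ elements. M\"obius inversion gives $c_1=1$ and $|c_q|\leq q^{2q}$. The extra factor is the sum of $c_\Pc=\prod_{B\in\Pc}c_{|B|}$ over those $\Pc$ on whose sets the momenta are constant. There are $2n+1$ bonds, so there are at most $(2n+1)^{2r}$ families of excess $r$, each with $|c_\Pc|\leq(2n+1)^{4r}$.

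A derivative replaces one leaf in each tree by the condition that its momentum is $k'$. These two leaves form the marked bond.
\end{proof}

\subsection{Notations and estimates}
\subsubsection{Parameters and norms}
Constants $C$ depend only on $(d,\beta,\nin)$, and exponents $c>0$ only on $d$. We take $\delta$ small compared with these constants, and then $L$ large. We write $\jb x=(1+|x|^2)^{1/2}$, and $O(L^{-\infty})$ for a quantity that decays faster than every power of $L$. With $\|\cdot\|$ the distance to $\Zb$, set
\begin{equation}\label{defG}
g(t)=\sup_{\theta\in\Rb}\frac1L\sum_{x\in\Zb,\,|x|\leq L}\jb{L\|tx+\theta\|}^{-2},\qquad \Gc(t)=\prod_{j=1}^dg(\beta^jt).
\end{equation}
The function $\Gc$ is bounded, and it controls all our exponential sums; see Appendix \ref{app}.

For a function $W$ on a lattice $\Zb^q$, the \emph{Wiener norm} $\|W\|_{\mathrm w}$ is the least total variation of a measure $\rho$ with $W(Y)=\int e(\theta\cdot Y)\dd\rho(\theta)$. It is submultiplicative, and does not increase under composition with an integer affine map. The indicator of a coset of a subgroup has norm $1$, since it is an average of modulated characters. In particular $\|\epsilon\|_{\mathrm w}\leq3$. Also $\|f(\cdot/L)\|_{\mathrm w}\leq C\|f\|_{C^{d+1}}$ if $f$ is supported in a cube of bounded side in $\Rb^d$. We fix a smooth partition of unity $\psi_\gamma=\psi(\cdot-\gamma)$, $\gamma\in\Zb^d$, with $\psi$ supported in $[-1,1]^d$.

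\subsubsection{Key estimates}
\begin{prop}\label{key1}
For $n\leq N$, $t\in[0,\delta]$ and $k,k'\in\Zb^d$, each of $b_k^{(n)}(t)$, $\partial b_k^{(n)}(t)/\partial\phi_{k'}$ and $\partial b_k^{(n)}(t)/\partial\overline{\phi_{k'}}$ has $L^2(\Pb)$ norm at most $C(C\delta^{1/3})^n$.
\end{prop}
\begin{prop}\label{key2}
For $t\in[0,\delta]$ and $k\in\Zb^d$ we have $\big|\Eb|(b_*)_k(t)|^2-n(t,k/L)\big|\leq CL^{-c}$.
\end{prop}

\section{Structure of molecules}\label{secstruct}
\subsection{The core}
\begin{df}
A \emph{melon} is a pair of atoms joined by three bonds. A \emph{double bond} is a pair of atoms joined by exactly two bonds. It is a \emph{link} if these have opposite directions. A \emph{chain} is a sequence of distinct atoms in which consecutive ones are linked.

A \emph{rung} is a double bond that shares no atom with another double bond. Two rungs are \emph{adjacent} if exactly two bonds join them, and these bonds (the \emph{rails}) have no common end and run in opposite directions. A \emph{ladder} is a sequence of distinct rungs in which consecutive ones are adjacent.
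\end{df}

An atom lies in at most two links, and a rung is adjacent to at most two rungs. A closed cycle of links, or of adjacent rungs, would be disconnected from the root. So maximal chains are disjoint, and so are maximal ladders. We reduce a molecule in three stages.
\begin{enumerate}[(1)]
\item A melon has two other bonds, one entering and one leaving. Delete the melon and fuse these two bonds. Repeat until there is no melon, in an order that leaves as few atoms as possible. Call $\Mb$ \emph{regular} if no atom is left.
\item In each maximal chain with at least four atoms, contract all atoms except the two ends into one atom. The links that disappear are the \emph{removed links}.
\item In each maximal ladder with at least eight rungs, delete all rungs except the first two and the last two. Reconnect the loose rails according to their directions. The two new bonds are called \emph{shifted}, and the ladder is called \emph{shortened}.
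\end{enumerate}
The result is the \emph{core} $\Mb^*$. We write $m$ for its order, so $m=0$ exactly when $\Mb$ is regular. The construction does not involve $T$.

\begin{prop}\label{core}
\begin{enumerate}[(i)]
\item The core has no melon, no chain of four atoms, and no ladder of eight rungs.
\item The two shifted bonds of a ladder lie on a common cycle. Neither lies on a cycle of length at most three.
\item At most $C^{n+1}(n+1)^{Cm}\,n!$ labelled molecules of order $n$ have a core of order $m$.
\end{enumerate}
\end{prop}
\begin{proof}
A contracted atom is joined only to the two ends of its chain, by one link each. Shifted bonds are the middle rails of a ladder of four rungs. So stages (2) and (3) create no melon, and stage (3) creates no link or rung. This gives (i) and (ii).

There are at most $(2m+1)!$ cores up to isomorphism. The positions and lengths of the removed chains and ladders can be chosen in $C^m(n+1)^{Cm}$ ways, and the directions of their bonds in $C^n$ ways. Inserting a melon replaces one bond by five, in a way that is unique up to isomorphism. So stage (1) is undone by an ordered forest with $O(n+1)$ nodes, each having zero or five children. There are at most $C^{n+1}$ such forests. Finally a molecule has at most $4^nn!$ labellings.
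\end{proof}

\subsection{Coordinates on decorations}\label{coords}
A decoration of $\Mb$ gives a momentum to each slot of $\Mb^*$. We call this a \emph{core decoration}, and use it to define the gaps and $\Omega_v$ at atoms of the core. Momentum is conserved at these atoms. It agrees at the two ends of each bond, except that along the two shifted bonds of a ladder it jumps by two opposite vectors, the \emph{shifts}. Fix the core decoration. The other momenta are described by the following \emph{inner variables}, each in $\Zb^d$.

\smallskip
\emph{Melons.} Suppose the melon $j=\{v,v'\}$ is inserted in a bond of momentum $k_0$. Its three bonds carry $k_0+x_j$, $k_0+y_j$ and $k_0+x_j+y_j$, with $x_j,y_j$ free. Moreover $\Omega_v=-\Omega_{v'}=\pm\ip{x_j}{y_j}$. So
\begin{equation}\label{pairphase}
t_v\Omega_v+t_{v'}\Omega_{v'}=\sigma_j\ip{x_j}{y_j},\qquad\sigma_j=\pm(t_v-t_{v'}).
\end{equation}

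\emph{Removed rungs.} By conservation, the two rails between consecutive rungs carry momenta that differ by $\pm H$, where $H$ is fixed by the core decoration. Follow one side of the ladder. Suppose it reaches the rung $j=\{v,v'\}$ at $v$ with momentum $k_0$. The other momenta at $v$ are again $k_0+x_j$, $k_0+y_j$, $k_0+x_j+y_j$, and we name the variables so that the next rail carries $k_0+x_j$ or $k_0+x_j+y_j$. The last rail must agree with the core decoration. This is one \emph{ladder equation}, in which every $x_j$ of the ladder has coefficient $1$. The sum $\Omega_v+\Omega_{v'}$ involves only the four rails, and $\omega(k_0\pm H)-\omega(k_0)$ is affine in $k_0$. So \eqref{pairphase} holds up to $t_{v'}$ times an affine function of the inner variables.

\smallskip
\emph{Removed links.} Let $v_0,\dots,v_{q+1}$ be a chain in which $v_1,\dots,v_q$ are contracted to $v$. By conservation, the link $v_iv_{i+1}$ carries $z_i+h$ forwards and $z_i$ backwards. The core decoration fixes $h,z_0,z_q$, while $z_1,\dots,z_{q-1}$ are free. Since $\Omega_{v_i}=\ip h{z_{i-1}-z_i}$,
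\[
\sum_{i=1}^qt_{v_i}\Omega_{v_i}=t_{v_1}\Omega_v+\sum_{i=1}^{q-1}\tau_i\ip h{z_i-z_q},\qquad\tau_i=t_{v_{i+1}}-t_{v_i}.
\]
We use $t_v:=t_{v_1}$ and the $\tau_i$ as time variables. If $h=0$, the factors $\epsilon_{v_i}$ vanish unless all $z_i$ are equal. We then call these links \emph{frozen}.

\smallskip
Let $J$ index the melons and removed rungs, and let $I$ index the removed links. Write $Y=((x_j,y_j)_{j\in J},(z_i)_{i\in I})$. Every $k_\ell$ is an integer affine function of $Y$, and
\begin{equation}\label{phase}
\sum_{v\in\Mb}t_v\Omega_v=\sum_{v\in\Mb^*}t_v\Omega_v+\sum_{j\in J}\sigma_j\ip{x_j}{y_j}+\sum_{i\in I}\tau_i\ip{h_i}{z_i}+\theta\cdot Y+\theta_0 .
\end{equation}
We call the $t_v$ with $v\in\Mb^*$ the \emph{core times}, and the other time variables the \emph{inner times}. The vector $\theta$ depends only on the times of the removed rungs, and the scalar $\theta_0$ only on inner times.

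If $\prod_v\epsilon_v\neq0$, the core decoration is \emph{admissible} in the following sense. Whenever exactly one gap of an atom vanishes, the atom is the middle of a chain of three atoms, and the vanishing gap matches bonds of different links.

\section{The core: counting estimates}\label{secrig}

\begin{prop}[Rigidity]\label{rigid}
Let $\Mb^*$ be a core of order $m$. Fix $k$, the shifts, a cube of side $2L$ for each slot, and numbers $\Gamma_v\in\Rb$. At most $C^mL^{(d-1)m-cm}$ admissible core decorations have their momenta in these cubes and satisfy $|\Omega_v-\Gamma_v|\leq1$ for all $v$.
\end{prop}

Let $\kappa=1/(100d)$. Lemma \ref{count} divides $\Zb^d$ into \emph{good} and \emph{bad} vectors, with $0$ bad, and gives the following facts about one atom.
\begin{enumerate}[({A}1)]
\item If one momentum is known, the other three have at most $CL^{2d-2}$ values.
\item Suppose two momenta are known. If the other two slots have the same direction, their momenta have at most $CL^{d-1-\kappa}$ values. Otherwise they differ by a known gap $x$. They then have at most $CL^{d-1}$ values if $x\neq0$, and at most $CL^{d-1-\kappa}$ if $x$ is good.
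\item A gap has at most $CL^{d-1-\kappa}$ bad values.
\end{enumerate}
Call an atom \emph{good} if both its gaps are good. We need one consequence of (A2).
\begin{enumerate}[({A}1)]\setcounter{enumi}{3}
\item Let two good atoms form a double bond in $\Mb^*$. At each, let one momentum outside the double bond be known. Suppose the two remaining outside slots have the same direction, or have opposite directions and momenta differing by a known nonzero vector. Then the momenta at the two atoms have at most $CL^{2d-2-\kappa}$ values.
\end{enumerate}
Indeed, the double bond is not shifted, so it drops out when we add the constraints at the two atoms. This leaves $CL^{d-1}$ values for the two outside slots, as in (A2). Then (A2) gives $CL^{d-1-\kappa}$ values for the double bond.

\subsection{Cutting}
Record for each gap whether it is zero, nonzero and bad, or good. This divides the decorations into at most $9^m$ classes, and we fix one class.

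At each atom that is not good, choose a bad gap, a vanishing one if possible. \emph{Cut} the atom into two \emph{cut points} according to the matching of that gap. Each cut point has one incoming and one outgoing slot, and the momentum jumps there by plus or minus the gap. The components of the resulting graph are called \emph{pieces}. We regard cut points and the root as marks lying on bonds. A piece is then a $4$-regular graph of good atoms, or a circle without atoms.

\subsection{Peeling}
\begin{lem}\label{peel}
Let $\Cc$ be a piece with $m_\Cc$ atoms and $s_\Cc$ cut points. Fix a \emph{base point}, which is the root if $\Cc$ contains it and a cut point otherwise. Suppose all jumps, and the momenta at the base point, are known. Then the momenta in $\Cc$ have at most $C^{m_\Cc}L^{(d-1)m_\Cc-\kappa g_\Cc}$ values, where the integer $g_\Cc\geq0$ has the following properties.
\begin{enumerate}[(i)]
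\item $m_\Cc\leq C_0(g_\Cc+s_\Cc)$ for an absolute constant $C_0$.
\item $g_\Cc\geq1$ if $\Cc$ does not contain the root, $m_\Cc\geq1$, $s_\Cc=2$, and the jumps at both cut points are nonzero.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $m_\Cc\geq1$. Delete the bond through the base point. A graph with even degrees has no bridge. So what remains is connected, and its cycle rank (bonds minus atoms plus components) is $m_\Cc$.

\emph{The procedure.} We go on deleting bonds as their momenta become known. The momentum of a bridge is determined by adding the conservation laws on one side of it. So we always delete bridges and isolated atoms at once, and call the remaining components \emph{blocks}. Degrees are counted within blocks and lie in $\{2,3,4\}$. Every block has an atom of degree less than $4$, since $\Cc$ is connected and $4$-regular. Call an atom of degree $3$ \emph{matched} if at least two bonds join it to another atom of degree $3$.

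A \emph{step} removes one atom $v$ from a block $B$. It is chosen by the first rule that applies:
\begin{enumerate}[(a)]
\item an atom of degree $2$;
\item an unmatched atom of degree $3$;
\item any atom of degree $3$, if possible one that had degree $4$ before the step that produced $B$.
\end{enumerate}
Since $B$ has no bridge, $B-v$ is connected or empty. Its blocks are the \emph{children} of $B$, so the steps form a forest. A step of type (a) lowers the cycle rank by one and leaves $CL^{d-1-\kappa}$ choices, by (A2). Any other step lowers it by two and leaves $CL^{2d-2}$ choices, by (A1), or $CL^{2d-2-\kappa}$ choices when (A4) applies. Say that a step \emph{gains} if it is of type (a) or (A4) applies. Let $g_\Cc$ be the number of steps that gain. This proves the counting bound. For (i) it suffices to show that there are $O(g_\Cc+s_\Cc)$ steps, where implied constants are absolute.

\emph{The shape of a step.} Shrink each child to a point. Then $B-v$ becomes a tree, whose edges are bridges and whose other nodes are single atoms. Each leaf is adjacent to $v$, since $B$ has no bridge. So there are at most three leaves, at most one node meets three bridges, and no node meets more.

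Let $V_3$ be the total number of atoms of degree $3$ in the current blocks. Such an atom is affected by the step only if it is $v$, a neighbour of $v$, the node with three bridges, or an end of a bridge inside a child. Hence
\begin{equation}\label{V3}
\text{a step with $j$ children lowers $V_3$ by at most $5+3j$.}
\end{equation}

Suppose $v$ has degree $3$, so that all degrees in $B$ are at least $3$. A leaf that is a single atom needs two bonds to $v$, so there is at most one such leaf. If there is no child, the tree is therefore a single atom, and $B$ is a triple bond. This triple bond contains a cut point, since $\Mb^*$ has no melon. So at most $g_\Cc+s_\Cc$ steps have no child.

\emph{Calm steps.} Call a step \emph{calm} if $v$ has degree $3$, there is exactly one child $B'$, and $B'$ has no atom of degree $2$. Every other step is of type (a), or is the parent of such a step, or has no child, or has several children. In a forest, the nodes with several children have in total at most twice as many children as there are leaves. So the sum of $1+j$ over all steps that are not calm is $O(g_\Cc+s_\Cc)$.

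There are two kinds of calm step. If $B'=B-v$, then $v$ has three distinct neighbours of degree $4$, and $V_3$ increases by $2$. Otherwise the tree has a leaf that is a single atom $v'$, with two bonds to $v$. The third bond of $v$ goes to the only other leaf, which is $B'$. Any further node would be an atom of degree $2$ in $B$, so there is none. Thus $B'=B-v-v'$, and $v,v'$ are joined to distinct atoms $w,w'$ of degree $4$. We call this a \emph{rung step}. It leaves $V_3$ unchanged. Since $V_3$ ends at $0$, \eqref{V3} shows that there are $O(g_\Cc+s_\Cc)$ calm steps of the first kind.

\emph{Rung steps.} These form maximal runs of successive steps. Each run is followed by a step of another kind, so there are $O(g_\Cc+s_\Cc)$ runs. At a rung step all atoms of degree $3$ in $B$ are matched, by rule (b). Those other than $v,v'$ remain matched to each other in $B'$. If the next step is also a rung step, then $w$ and $w'$ are matched too, necessarily to each other, and rule (c) selects one of them. So a run removes a sequence of double bonds, each joined to the next by two disjoint bonds.

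Split each run into groups of ten successive steps, with at most nine left over. At most $2s_\Cc$ groups have a cut point on a bond at one of their atoms. Consider any other group. A double bond has two incoming and two outgoing outside slots. So the pairs of connecting bonds in the group either all run in opposite directions or all run in the same direction. In the first case the middle eight double bonds form a ladder in $\Mb^*$, which is excluded. In the second case all ten steps gain, by (A4). This proves (i).

For (ii), take a step with no child. If it is of type (a), it gains. Otherwise it removes a triple bond between atoms $v,v'$, and one of these bonds contains the cut point other than the base point. In $\Mb^*$, the atoms $v,v'$ form a double bond and are both adjacent to the cut atom. The two bonds to the cut atom lie on a triangle, so they are not shifted. Their slots at $v,v'$ have opposite directions, and their momenta differ by the nonzero jump. So (A4) applies.
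\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
Let $\Hc$ be the connected graph whose vertices are the pieces, with one edge for each cut atom, joining the pieces of its two cut points. By admissibility, cutting only the atoms with exactly one vanishing gap does not disconnect $\Mb^*$, because the two ends of each such chain stay joined. So $\Hc$ has a spanning tree that uses none of these atoms. Root it at the piece containing the root. Call a cut atom \emph{exceptional} if it is outside this tree or both its gaps vanish. Let $g_0$ be the number of exceptional atoms. The other cut atoms have nonzero jumps.

First choose the jumps at the cut atoms outside the tree. Each has $CL^{d-1-\kappa}$ values, by (A3). The jump at an atom in the tree is then determined, by adding the conservation laws over all pieces beyond it. Now go through the pieces, starting from the root. The base point of each later piece is the cut point that attaches it to its parent. Two momenta of that cut atom are already known. The other two have $CL^{d-1}$ values by (A2), or a single value if both gaps vanish. By Lemma \ref{peel}, the number of decorations in our class is at most
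\[C^mL^{(d-1)m-\kappa g_*},\qquad g_*=g_0+\sum_\Cc g_\Cc .\]
It remains to show that $m=O(g_*)$. Since $\sum s_\Cc$ is twice the number of cut atoms, Lemma \ref{peel}(i) reduces this to showing that $O(g_*)$ pieces do not contain the root.

Suppose such a piece has only one cut point. Then it meets the rest of $\Mb^*$ at a single atom. By Proposition \ref{core}(ii), it contains both or neither of the shifted bonds of each ladder. Conservation then forces the jump at the cut point to vanish, so the atom is exceptional. Hence every leaf of the spanning tree, apart from the root, meets an exceptional atom. It follows that at most $2g_0$ pieces have degree at least $3$ in the tree. Also at most $2g_0$ pieces meet an exceptional atom.

Every other piece without the root has exactly two cut points, both with nonzero jumps, and exactly one child. By Lemma \ref{peel}(ii), at most $g_*$ of these pieces contain an atom. The rest are links between cut atoms. Three of them in succession would form a chain of four atoms. So at most $3(4g_0+g_*)$ pieces do not contain the root. \qed

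\section{General molecules: upper bounds}\label{secupper}
\subsection{Two analytic lemmas}
\begin{lem}[Inner sums]\label{inner}
Let $W$ be a function of $Y=((x_j,y_j)_{j\in J},(z_i)_{i\in I})$, supported in a product of cubes of side $4L$. Let $\sigma_j\in\Rb$ and $0\neq h_i\in\Zb^d$. Suppose that on the support of $W$ some of the variables, called \emph{pivots}, are affine functions of the others, and that $x_j,y_j$ are never both pivots. Then
\[
\int_{[-\delta,\delta]^I}\Big|\sum_YW(Y)\,e\Big(\sum_j\sigma_j\ip{x_j}{y_j}+\sum_i\tau_i\ip{h_i}{z_i}\Big)\Big|\dd\tau\leq C^{|I|+|J|}\|W\|_{\mathrm w}\prod_{j\in J}X_j\prod_{i\in I}Z_i .
\]
Here $X_j=L^d$ if $x_j$ or $y_j$ is a pivot, and $X_j=L^{2d}\Gc(\sigma_j)$ otherwise. Similarly $Z_i=\delta$ if $z_i$ is a pivot, and $Z_i=L^{d-1}(\delta+|h_i|^{-1})$ otherwise.
\end{lem}
\begin{proof}
Substitute for the pivots. The condition that they be integer vectors restricts the other variables to a coset of a subgroup, or to the empty set. Insert cutoffs $\chi((\,\cdot-a)/L)$ in these variables, equal to $1$ on the given cubes. Expand $W$ and the indicator of the coset in characters. At the cost of $\|W\|_{\mathrm w}$, we may then replace them by a single affine phase.

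Fix the partner of each pivot $x_j$ or $y_j$, which has $CL^d$ values, and fix the time $\tau_i$ of each pivot $z_i$. The terms of the phase that contain a pivot are now affine in the remaining variables. Their coefficients do not involve the remaining $\tau_i$. The sum therefore factors. Each pair $(x_j,y_j)$ contributes at most $CL^{2d}\Gc(\sigma_j)$ by \eqref{bilinear}. Each $z_i$ contributes at most $CZ_i$ after integration in $\tau_i$, by \eqref{linear} and \eqref{line}.
\end{proof}

\begin{lem}[Core times]\label{times}
Fix $\varepsilon\in(0,1/2)$ and a list of at most $3m$ linear forms on $\Rb^m$, consisting of all the $t_v$ and some differences $t_v-t_w$. There is a positive measure $\rho$ on $\Rb^m$, of mass at most $(C\log\varepsilon^{-1})^{3m}$, with the following property. If $E$ is defined by restricting each form to an interval in $[-1,1]$, then
\[\Big|\int_Ee(t\cdot\Omega)\dd t\Big|\leq\int\prod_v\jb{\Omega_v-\Gamma_v}^{-2}\dd\rho(\Gamma)+C^m\varepsilon\qquad\text{for all }\Omega\in\Rb^m.\]
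\end{lem}
\begin{proof}
Write $\one_E$ as $\prod_v\chi(t_v)$ times a product of indicators of intervals. Mollifying each indicator at scale $\varepsilon$ changes the integral by at most $C^m\varepsilon$. The Fourier transform of a mollified indicator is at most $C\jb\theta^{-1}\jb{\varepsilon\theta}^{-1}$, whatever the interval. This bound has integral at most $C\log\varepsilon^{-1}$. Apply Fourier inversion to each mollified indicator, and use $|\widehat\chi(\theta)|\leq C\jb\theta^{-2}$.
\end{proof}

\subsection{The main estimate}
\begin{prop}\label{mainest}
Let $\Mb$ have order $n\leq2N$ and a core of order $m$. Let $\Pc$ have excess $r$. Then, with or without a marked bond, the sum over $T$ in Lemma \ref{expand} satisfies
\[\Big|\sum_T\Ac(\Mb,\Pc,T)\Big|\leq C(C\delta^{1/3})^nL^{-c(m+r)}.\]
\end{prop}
\begin{proof}
\emph{Step 1: cancellation.} Call a removed link \emph{flippable} if both its bonds are bonds of $\Mb$ outside $\Pc$, and one of them lies in $T$. Such a link lies within one branch, so it does not contain the marked bond. Exchanging the roles of its two bonds gives another tree in the sum. The parent relation, and hence $D_T$, is unchanged, and exactly one $\zeta_v$ changes sign. These flips divide the trees into at most $2^{2n+1}$ classes, and it suffices to treat one class. Its sum has the form \eqref{amp}, with each flippable link carrying the weight
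\begin{equation}\label{diff}
\pm\big[n_L(z_i/L)-n_L((z_i+h_i)/L)\big].
\end{equation}

Most removed links are flippable. At most $|J|$ of them contain a melon, and at most $2r$ meet $\Pc$. Among the others, at most one in each chain has no bond in $T$, since two would separate the atoms between them from the root. Let $f$ be the number of flippable links. Then $|I|\leq f+|J|+2r+m$. Since $n=m+2|J|+|I|$,
\begin{equation}\label{deltas}
|J|+f\geq(n-2m-2r)/3 .
\end{equation}

\emph{Step 2: localization.} Insert $1=\sum_{\gamma_\ell}\psi_{\gamma_\ell}(k_\ell/L)$ for every bond of $\Mb$. Fix $\gamma=(\gamma_\ell)$ and an admissible core decoration. Let $W(Y)$ be the product of all weights, cutoffs and factors $\epsilon_v$, the character $e(\theta\cdot Y)$ from \eqref{phase}, and the indicators of the ladder equations and of the equations from $\Pc$. Eliminate the variables of frozen links. Then $W$ is supported in a product of cubes of side $4L$.

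With its cutoff, a bond in $T$ has Wiener norm at most $C$. An unmarked bond outside $T$ has norm at most $C\jb{\gamma_\ell}^{-d-1}$. The marked bond has norm at most $C$, and vanishes for all but $C$ values of $\gamma_\ell$. The weight \eqref{diff} with its two cutoffs has norm at most
\[C\min(1,|h_i|/L)\big(\jb{\gamma_\ell}^{-d-1}+\jb{\gamma_{\ell'}}^{-d-1}\big).\]
It follows that
\begin{equation}\label{Wnorm}
\|W\|_{\mathrm w}\leq w(\gamma)\prod_{i\text{ flippable}}\min(1,|h_i|/L),\qquad\sum_\gamma w(\gamma)\leq C^{n+1},
\end{equation}
where $w$ does not depend on the core decoration, and we sum only over those $\gamma$ that are compatible with some decoration. To see the second bound, expand $w$ into one term for each tree $T$ of the class. The weights are summable over the $\gamma_\ell$ with $\ell\notin T$. Working from the leaves of $T$ to the root, conservation leaves at most $C$ values for each remaining $\gamma_\ell$. We may therefore fix $\gamma$ and omit the factor $w(\gamma)$.

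\emph{Step 3: the inner variables.} Let $Q$ be the integral, over all inner times, of the absolute value of the sum over $Y$, multiplied by $\mu^{n-m}$. By \eqref{phase}, it does not depend on the core times. Apply Lemma \ref{inner} without pivots. By Lemma \ref{gauss}, each $j\in J$ contributes at most
\[CL^{2-2d}\int_0^\delta\!\!\int_0^\delta L^{2d}\Gc(t_v-t_{v'})\dd t_v\dd t_{v'}\leq C\delta .\]
A frozen link contributes at most $C\delta L^{1-d}$. Any other link contributes at most $C(\delta+|h_i|^{-1})\leq C$. If it is flippable, \eqref{Wnorm} improves this to $C(\delta+L^{-1})\leq C\delta$. Thus $Q\leq C^n\delta^{|J|+f}$. We now improve this in two ways by choosing pivots.

Let $l$ be the number of shortened ladders. Each has at least four removed rungs. For $a\in\{1,2,3,4\}$, use the ladder equations to make $x_j$ a pivot at the $a$-th removed rung of every such ladder. This replaces $\Gc(\sigma_j)$ by $L^{-d}$. Take the geometric mean of these four bounds before integrating in the times of the rungs. Each ladder gains $L^{-d}$, and four of its factors $\Gc$ become $\Gc^{3/4}$. Lemma \ref{gauss} still applies, so
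\begin{equation}\label{Q1}
Q\leq C^n\delta^{|J|+f}L^{-dl}.
\end{equation}

The second improvement is needed only when $r>0$. The momenta outside $T$ are free coordinates on the solutions of the conservation laws, so the $r$ equations from $\Pc$ are independent. They hold for constant momenta, so they remain independent when the momentum at the root is fixed. Fixing the core decoration lowers their rank by at most $4m$. Eliminating $q$ frozen links lowers it by at most $q$. So they have rank at least $(r-4m-q)/3$ in one of the three families $(x_j)$, $(y_j)$, $(z_i)$, and we may choose that many pivots in this family. Each pivot, and each frozen link, contributes at most $C\delta L^{2-d}\leq C\delta L^{-1}$. Hence
\begin{equation}\label{Q2}
Q\leq C^n\delta^{|J|+f}L^{-(r-4m)/3}.
\end{equation}

\emph{Step 4: the core.} Given $\gamma$, there are at most $(CL)^{4dm}$ core decorations. If $r\geq30dm$, bound the integral over the core times by $1$. Then \eqref{Q2} gives the total bound $C^n\delta^{|J|+f}L^{-r/6}$.

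Now let $r<30dm$. For fixed inner times, $D_T$ restricts each core time to an interval. It also restricts $t_v-t_w$ to an interval for some atoms $v,w$ that are adjacent in the core. There are no other conditions on the core times. So Lemma \ref{times} applies, with a measure $\rho$ that does not depend on the inner times. Take $\varepsilon=L^{-5dm}$, so that $\rho$ has mass at most $(\log L)^{Cm}$. The error $C^m\varepsilon$ sums to at most $C^mL^{-dm}$. There are at most $(CL^d)^l$ choices of shifts, which is compensated by \eqref{Q1}. For each choice, Proposition \ref{rigid} gives
\[\mu^m\sum_{\text{core decorations}}\ \prod_v\jb{\Omega_v-\Gamma_v}^{-2}\leq C^mL^{-cm}.\]
The total is thus at most $C^n\delta^{|J|+f}(\log L)^{Cm}L^{-cm}$.

In both cases the claim follows from \eqref{deltas}, after decreasing $c$ and taking $L$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key1}]
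Combine Lemma \ref{expand}, Proposition \ref{core}(iii) and Proposition \ref{mainest}. For $n\leq2N$, the terms of \eqref{corr} with given $m$ and $r$ contribute at most
\begin{equation}\label{total}
C(C\delta^{1/3})^n\big[(2n+1)^CL^{-c}\big]^{m+r}\leq C(C\delta^{1/3})^nL^{-c(m+r)/2}.
\end{equation}
The same holds with a marked bond, which has at most $2n+1$ positions. Take $n_+=n_-$ and sum over $m$ and $r$.
\end{proof}

\section{Regular molecules: full asymptotics}\label{secreg}
By Proposition \ref{key1}, the terms with $n_++n_->N$ contribute $O(L^{-\infty})$ to $\Eb|(b_*)_k|^2$. By \eqref{total}, those with $m+r\geq1$ contribute $O(L^{-c})$. It remains to add up $\Ac(\Mb,\varnothing,T)$ over the couples with regular molecules of order $2p\leq N$.

\subsection{A discrete kinetic equation}
The atoms of a regular molecule come in $p$ pairs, one for each melon. If $\{v,v'\}$ is a pair, the rest of the molecule consists of four \emph{strands}, each joining a slot of $v$ to a slot of $v'$. Three have grown from the bonds of the melon, and the fourth contains the root. Each strand becomes a regular molecule when its two ends are joined, through a new root in the first three cases. In particular $v'$ is the only atom joined to $v$ by four paths with no common bond. So the pairs do not depend on the order of insertion.

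As in Section \ref{coords}, the sum over decorations in \eqref{amp} depends on the times only through the $\sigma_j$. By \eqref{Wnorm} and Lemma \ref{inner}, its product with $\mu^{2p}$ is at most $C^{p+1}\prod_jL^2\Gc(\sigma_j)$.

Let $s_j$ be the time of one atom in the $j$-th pair. We replace $D_T$ by the following set $D'_T$, described in the variables $(s,\sigma)$. Require $0<s_j<t$ and $|\sigma_j|<\delta$. For each bond of $T$ between two different pairs, impose its inequality on the two variables $s_j$. For each bond of $T$ within a pair, keep its inequality, which fixes the sign of $\sigma_j$. For fixed $\sigma$, the sections of $D_T$ and $D_T'$ differ by a set of measure at most $Cp\,\delta^{p-1}\max_j|\sigma_j|$. Lemma \ref{gauss}, with $\tau=L^{-1}$, gives $L^2\int_{-1}^1|\sigma|\Gc(\sigma)\dd\sigma\leq CL^{-c}$. There are at most $C^p$ regular couples of order $2p$, so the total error is at most
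\[\sum_{p\geq1}C^p\delta^{p-1}L^{-c}\leq CL^{-c}.\]

Let $M_p^L(t,k/L)$ be the sum of the modified amplitudes over all regular couples of order $2p$. With $\Phi$ as in \eqref{Phi}, define for $\xi\in\Rb^d$
\[
\Kc_L(f_1,f_2,f_3)(\xi)=2\mu^2\int_{-\delta}^\delta\sum_{x,y\in\Zb^d}\epsilon(x,y)^2e(\sigma\ip xy)\,\Phi(\xi,x/L,y/L)\dd\sigma .
\]

\begin{lem}\label{recur}
We have $M_0^L=n_L$ and
\begin{equation}\label{rec}
M_p^L(t)=\sum_{p_1+p_2+p_3=p-1}\int_0^t\Kc_L\big(M_{p_1}^L(s),M_{p_2}^L(s),M_{p_3}^L(s)\big)\dd s .
\end{equation}
\end{lem}
\begin{proof}
Split $D'_T$ according to the pair $\{v,v'\}$ with the largest time $s_j=s$. Neither atom has its parent in another pair. So there are two cases.

Suppose both atoms are children of the root. Then the strand through the root has no atoms. The other three strands join the child slots of $v$ to those of $v'$, in one of the two ways allowed by the directions. They are arbitrary regular couples, with momenta $k+x$, $k+x+y$, $k+y$ and with all their $s_j$ less than $s$. The variable $\sigma$ ranges over $(-\delta,\delta)$, and $(i\mu)^2\zeta_v\zeta_{v'}=\mu^2$. This gives the first term of \eqref{Phi}.

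Otherwise we may suppose that $v$ is a child of the root and $v'$ is a child of $v$. One strand is the bond $vv'$ of $T$. The other three join the two other child slots of $v$, and the other slot of the root, to the child slots of $v'$. Again there are two ways to do this, and the three parts are arbitrary regular couples. All their $s_j$ are less than $s$, because $s$ is the largest. The part attached to the root has momentum $k$. The factor $(i\mu)^2\zeta_v\zeta_{v'}$ is $-\mu^2$, $\mu^2$ or $-\mu^2$ according as $v'$ is the left, middle or right child. The phase is $e(-\zeta_v\sigma\ip xy)$ with $\sigma=t_v-t_{v'}\in(0,\delta)$. So the two values of $\zeta_v$ together give the integral over $(-\delta,\delta)$. This gives the other three terms of \eqref{Phi}.
\end{proof}

\subsection{Passing to the limit}
We use \eqref{rec} to define $M_p^L$ on all of $\Rb^d$. For $a\in\{0,1\}$ let
\[\|f\|_a=\sum_{\gamma\in\Zb^d}\jb\gamma^a\int\jb\theta^a|\widehat{\psi_\gamma f}(\theta)|\dd\theta .\]
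These are weighted norms of Feichtinger's algebra \cite{Fei}. They control the supremum norm, and they are finite on Schwartz functions.

\begin{lem}\label{oper}
The operators $\Kc_L$ and $\Kc$ are bounded trilinear maps for each norm $\|\cdot\|_a$, uniformly in $L$ and $\delta$. Moreover $\|(\Kc_L-\Kc)(f_1,f_2,f_3)\|_0\leq CL^{-c}\prod_i\|f_i\|_1$.
\end{lem}
\begin{proof}
Take one term of \eqref{Phi}, and replace each $f_i$ by $\psi_{\gamma_i}f_i$. Any three of $\xi,\xi_1,\xi_2,\xi_3$ determine $(\xi,x,y)$. So the term is supported within a bounded distance of a point $(\xi_0,x_0,y_0)$ of size $O(\sum|\gamma_i|)$. By Fourier inversion it is a superposition of functions
\[\chi(\xi-\xi_0)e(\theta\cdot\xi)\,\varphi(x,y),\qquad\varphi(x,y)=\chi(x-x_0)\chi(y-y_0)e(\theta'\cdot x+\theta''\cdot y).\]
Here $\theta,\theta',\theta''$ are $O(\sum|\theta_i|)$, with $\theta_i$ the Fourier variable of $\psi_{\gamma_i}f_i$. Put $R=\prod_i\jb{\gamma_i}\jb{\theta_i}$. The factor in $\xi$ has $\|\cdot\|_a$ norm at most $CR^a$.

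Rescale $\sigma$ by $L^2$, and write $\dirac(2z)=\frac12\int e(\sigma z)\dd\sigma$. Then $\Kc_L$ and $\Kc$ multiply the factor in $\xi$ by $\frac12\int_{|\sigma|<\delta L^2}S_L$ and $\frac12\int_\Rb S$ respectively, where
\[S(\sigma)=\int\varphi(x,y)\,e(\sigma\ip xy)\dd x\dd y\]
and $S_L$ is its Riemann sum of mesh $1/L$, with the factor $\epsilon^2$ included. Integrating first in $y$ gives $|S|\leq C\jb\sigma^{-d}$. Since $\|\epsilon^2\|_{\mathrm w}\leq9$, \eqref{bilinear} gives $|S_L|\leq C\Gc(\sigma/L^2)$. Boundedness now follows from Lemma \ref{gauss}. By the same lemma, the range $|\sigma|\geq L^{1/4}$ contributes $O(L^{-c})$ to both integrals. In the remaining range we use $|S_L-S|\leq CR\jb\sigma/L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key2}]
Define $M_p$ by \eqref{rec}, with $\Kc$ and $\nin$ in place of $\Kc_L$ and $n_L$. Both $M_p$ and $M_p^L$ are sums of at most $C^p$ terms indexed by ternary trees. By Lemma \ref{oper}, their $\|\cdot\|_1$ norms are at most $C(C\delta)^p$. In particular $n=\sum_pM_p$ converges on $[0,\delta]$, and it is the solution of \eqref{wke}. In each term, replace the operators and the data one at a time. Since $\|n_L-\nin\|_0\leq C/L$, this gives $\|M_p^L-M_p\|_0\leq C(C\delta)^pL^{-c}$. Now sum over $p\leq N/2$.
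\end{proof}

\section{The linearized operator}\label{seclin}
Let $s=d+1$. In the last two sections, the exponent in $L^{O(1)}$ may depend on $d$ and $A$. Let $U^{(n)}(t)$ be the derivative of $b^{(n)}(t)$ with respect to $\phi$, a real-linear operator, and let $U=\sum_{n\leq N}U^{(n)}$. For $n\leq N$, the function $b^{(n)}$ has frequencies $|k|\leq L^3$, and $U^{(n)}$ changes the modulus of a frequency by at most $L^3$.

\begin{lem}\label{event}
With probability at least $1-L^{-A}$, we have $\|b(0)-\phi\|_{H^s}=O(L^{-\infty})$ and
\[\|b^{(n)}(t)\|_{H^s}+\|U^{(n)}(t)\|_{H^s\to L^2}\leq2^{-n}L^{O(1)}\qquad(n\leq N,\ 0\leq t\leq\delta).\]
\end{lem}
\begin{proof}
By \eqref{hyper}, the variables in Proposition \ref{key1} have $L^4(\Pb)$ norms at most $C2^{-n}$ if $\delta$ is small. Insert this in \eqref{iter} and in its derivative, and use H\"older's inequality. All sums over frequencies have $L^{O(1)}$ terms. Writing $e_k=e(k\cdot x)$, we get, uniformly in $k$,
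\[\Eb\sup_t\big(\|b^{(n)}\|_{H^s}+\|U^{(n)}e_k\|_{L^2}+\|U^{(n)}(ie_k)\|_{L^2}\big)\leq2^{-n}L^{O(1)}.\]
Multiply by $2^n\jb k^{-s}$, sum over $n\leq N$ and $k$, and apply Markov's inequality. The bound for $b(0)-\phi$ also follows from Markov's inequality, since $\nin$ is Schwartz.
\end{proof}

We work on this event. Let $\Lc(t)$ be the derivative of $b\mapsto\Nc(b,b,b)$ at $b_*(t)$:
\[\Lc v=i\mu\Big(2|b_*|^2v+b_*^2\,\overline v-2\|b_*\|_{L^2}^2v-4b_*\operatorname{Re}\!\int\overline{b_*}v\Big).\]
When $b_*$ is substituted in \eqref{beq}, only terms with $n_1+n_2+n_3\geq N$ survive. The same holds after differentiation in $\phi$. Since $2^{-N}=O(L^{-\infty})$,
\begin{equation}\label{resid}
\|(\partial_t-iD)b_*-\Nc(b_*,b_*,b_*)\|_{H^s}+\|(\partial_t-iD-\Lc)U\|_{H^s\to L^2}=O(L^{-\infty}).
\end{equation}

\begin{prop}\label{stable}
A smooth solution of $\partial_tv=iDv+\Lc v+F$ on $[0,t_1]\subset[0,\delta]$ satisfies
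\[\|v\|_{L^\infty H^s}\leq L^{O(1)}\big(\|v(0)\|_{H^s}+\|F\|_{L^1H^s}\big).\]
\end{prop}
\begin{proof}
It suffices to prove this with $L^2$ in place of $H^s$. Indeed, for $1\leq j\leq s$, the commutator of $\Lc$ with a derivative of order $j$ maps $H^{j-1}$ to $L^2$ with norm $L^{O(1)}$, so we can induct on $j$. Put $X=\|v\|_{L^\infty L^2}$ and $E=\|v(0)\|_{L^2}+\|F\|_{L^1L^2}$. Choose $B=O(1)$ so that $L^B$ bounds $\|\Lc\|_{L^2\to L^2}$ and the $\ell^1$ norms of the Fourier coefficients of $b_*^2$ and $\partial_t(b_*^2)$. Let $\Pi$ be the projection to $|k|\leq\Lambda:=L^{B+3}$.

\emph{Low frequencies.} The linearization of \eqref{beq} about any function preserves the symplectic form $\varpi(f,h)=\operatorname{Im}\int f\overline h$. Let $\dagger$ denote the adjoint for $\varpi$. For data $\varepsilon\phi$ with $\varepsilon$ small enough, the Picard series converges. The linearized flow $V=\sum_{n\geq0}\varepsilon^{2n}U^{(n)}(t)$ is then symplectic and invertible on $L^2$, so $VV^\dagger=1$. Comparing powers of $\varepsilon$, we get
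\[\sum_{n_1+n_2=n}U^{(n_1)}U^{(n_2)\dagger}=\one_{n=0}.\]
The range of $U^{(n)\dagger}\Pi$ has frequencies at most $2\Lambda$, and its norm on $L^2$ is that of $\Pi U^{(n)}$. This is at most $2^{-n}L^{O(1)}$. Hence $UU^\dagger\Pi=\Pi+O(L^{-\infty})$ on $L^2$.

Fix $t$ and a unit vector $h=\Pi h$, and let $f=U(t)^\dagger h$. Then $\|f\|_{H^s}\leq L^{O(1)}$. By \eqref{resid},
\[\frac{\mathrm d}{\mathrm dt'}\varpi\big(U(t')f,v(t')\big)=\varpi\big(U(t')f,F(t')\big)+O(L^{-\infty})X .\]
Integrate over $[0,t]$, use $U(t)f=h+O(L^{-\infty})$, and take the supremum over $h$. This gives
\begin{equation}\label{low}
\|\Pi v\|_{L^\infty L^2}\leq L^{O(1)}E+O(L^{-\infty})X .
\end{equation}

\emph{High frequencies.} The first and third terms of $\Lc$ conserve the $L^2$ norm, and $\Pi b_*=b_*$. So
\[\frac{\mathrm d}{\mathrm dt}\|v\|_{L^2}^2=2\operatorname{Re}\Big(i\mu\sum_{|k|,|k'|>\Lambda}(b_*^2)_{k+k'}\overline{v_kv_{k'}}\Big)+O\big(L^{O(1)}\|\Pi v\|_{L^2}+\|F\|_{L^2}\big)X .\]
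By the equation, $\partial_t(v_kv_{k'})$ equals $2\pi i(\omega(k)+\omega(k'))v_kv_{k'}$ plus terms containing $\Lc v+F$. In the sum we have $\omega(k)+\omega(k')\geq\Lambda^2/C$. One integration by parts in time therefore bounds the integral of the sum by $C\Lambda^{-2}L^{2B}X(X+E)$. We conclude that
\[X^2\leq L^{O(1)}X\big(E+\|\Pi v\|_{L^\infty L^2}\big)+CL^{-6}X^2 .\]
Together with \eqref{low}, this gives $X\leq L^{O(1)}E$.
\end{proof}

\section{The endgame}\label{secend}
\begin{proof}[Proof of Theorem \ref{main}]
The data are almost surely smooth. Since $s>d/2$, the solution $b$ of \eqref{beq} exists and stays smooth as long as its $H^s$ norm is bounded. Work on the event of Lemma \ref{event}. By \eqref{resid}, the difference $v=b-b_*$ solves the equation in Proposition \ref{stable} with
\[\|v(0)\|_{H^s}=O(L^{-\infty}),\qquad\|F\|_{H^s}\leq O(L^{-\infty})+L^{O(1)}\big(\|v\|_{H^s}^2+\|v\|_{H^s}^3\big).\]
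By that proposition and continuity in time, $b$ exists on $[0,\delta]$ and $\|v\|_{L^\infty H^s}=O(L^{-\infty})$. So $|b_k|^2=|(b_*)_k|^2+O(L^{-\infty})$ on this event, uniformly in $t$ and $k$.

The complement has probability at most $L^{-A}$. Whenever the solution exists, conservation of mass bounds $|b_k|^2$ by $\|b(0)\|_{L^2}^2$, whose $L^2(\Pb)$ norm is at most $CL^d$. Also $\|(b_*)_k\|_{L^4(\Pb)}\leq C$, by Proposition \ref{key1} and \eqref{hyper}. By the Cauchy--Schwarz inequality, the complement contributes at most $CL^{d-A/2}$ to $\Eb|b_k|^2$ and to $\Eb|(b_*)_k|^2$. Since $|b_k(t)|=|\widehat u(t\Tk,k/L)|$, Proposition \ref{key2} completes the proof.
\end{proof}

\appendix
\section{Preliminary lemmas}\label{app}
\subsection{Gauss sums}
Put $\Psi(\theta)=\prod_j\jb{L\|\theta^j\|}^{-2}$ and $\beta x=(\beta^jx^j)_j$. Write $\chi_a(y)=\chi((y-a)/L)$. The following bounds are uniform in $a,a',\theta,\theta'\in\Rb^d$:
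\begin{gather}
\Big|\sum_{y\in\Zb^d}\chi_a(y)e(\theta\cdot y)\Big|\leq CL^d\Psi(\theta),\label{linear}\\
\Big|\sum_{x,y\in\Zb^d}\chi_a(x)\chi_{a'}(y)\,e(t\ip xy+\theta\cdot x+\theta'\cdot y)\Big|\leq CL^{2d}\Gc(t),\label{bilinear}\\
\int_{-\tau}^\tau\Psi(t\beta h+\theta)\dd t\leq CL^{-1}(\tau+|h|^{-1})\qquad(h\neq0).\label{line}
\end{gather}
The first is summation by parts. The second follows from the first and \eqref{defG}. For the third, keep only the factor of $\Psi$ with the largest $|h^j|$. It has mean $O(L^{-1})$ and period $O(|h|^{-1})$ in $t$.

\begin{lem}\label{gauss}
We have
\[\int_{|t|\leq2}\Gc^{3/4}\dd t\leq CL^{-2},\qquad\int_{\tau\leq|t|\leq2}\Gc\dd t\leq CL^{-2}\jb{L^2\tau}^{-1/24}\quad(\tau\geq0).\]
\end{lem}
\begin{proof}
By Dirichlet's theorem, $t=a/q+\vartheta$ with $(a,q)=1$, $1\leq q\leq L$ and $|\vartheta|\leq1/(qL)$. Suppose $|x|\leq L/10$ and $\|tx\|\leq1/(10L)$. Then $\|ax/q\|<1/q$, so $q$ divides $x$, and hence $|\vartheta x|\leq1/(10L)$. Since $q(1+L^2|\vartheta|)\leq2L$, there are at most $CL/(q+qL^2|\vartheta|)$ such $x$. Divide $[-L,L]$ into intervals of length at most $L/10$, and the circle into arcs of length about $1/(20L)$. Taking differences, we see that the same bound holds for the number of $|x|\leq L$ with $tx+\theta$ in any one arc. Summing over the arcs in \eqref{defG} gives
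\begin{equation}\label{weyl}
q+L^2|qt-a|\leq C/g(t).
\end{equation}
So, within a bounded interval, the set $\{g\geq1/R\}$ has measure at most $CR^2L^{-2}$. It follows that $\int g^p\leq CL^{-2}$ there for $p>2$. Since $3d/4>2$, H\"older's inequality gives the first claim.

Let $|t|\leq2$ and $R=1/\Gc(t)$. As $g$ is bounded, \eqref{weyl} gives integers with $1\leq q_j\leq CR$, $|a_j|\leq CR$ and $|q_j\beta^jt-a_j|\leq CRL^{-2}$, for $j=1,2$. If $a_1=0$, then $L^2|t|\leq CR$. Otherwise \eqref{dio} gives
\[C^{-1}R^{-4}\leq|\beta^1q_1a_2-\beta^2q_2a_1|\leq CR^2L^{-2},\]
so $L^2\leq CR^6$. In both cases $\Gc(t)\leq C\jb{L^2t}^{-1/6}$. The second claim follows by writing $\Gc=\Gc^{1/4}\Gc^{3/4}$.
\end{proof}

\subsection{Lattice point counting bounds}
Recall that $\kappa=1/(100d)$. Call $x\in\Zb^d$ \emph{good} if, for every cube $Q$ of side $L$ and every $\Gamma\in\Rb$,
\[\#\{y\in Q\cap\Zb^d:|\ip xy-\Gamma|\leq1\}\leq L^{d-1-\kappa}.\]
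Otherwise call it \emph{bad}.

\begin{lem}\label{count}
The following bounds for lattice points are uniform in cubes $Q,Q'$ of side $O(L)$, in $a\in\Zb^d$ and in $\Gamma\in\Rb$.
\begin{enumerate}[(i)]
\item $\#\{(x,y)\in Q\times Q':|\ip xy-\Gamma|\leq1\}\leq CL^{2d-2}$.
\item $\#\{y\in Q:|\omega(y)+\omega(a-y)-\Gamma|\leq1\}\leq CL^{d-1-\kappa}$.
\item $\#\{y\in Q:|\omega(y+x)-\omega(y)-\Gamma|\leq1\}$ is at most $CL^{d-1}$ if $x\neq0$, and at most $CL^{d-1-\kappa}$ if $x$ is good.
\item $Q$ contains at most $CL^{d-1-\kappa}$ bad vectors.
\end{enumerate}
\end{lem}
\begin{proof}
For (iii), note that $\omega(y+x)-\omega(y)=\ip xy+\omega(x)$. If $x^j\neq0$, then $y^j$ has $O(1)$ values once the other coordinates are fixed. The bound for good $x$ is the definition.

For the other parts, majorize the indicator of each cube by a cutoff, and $\one_{[-1,1]}$ by a nonnegative function whose Fourier transform is bounded and supported in $[-1,1]$. Then (i) follows from \eqref{bilinear} and Lemma \ref{gauss}.

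In (ii) the exponential sum has phase $t|y|_\beta^2$ plus an affine function. Squaring it and summing by parts in $y$, for each fixed difference, bounds its square by $CL^{2d}\Gc(2t)$. Apply the Cauchy--Schwarz inequality and Lemma \ref{gauss} separately on $|t|\leq L^{-1}$ and on $L^{-1}\leq|t|\leq1$. This gives $\int_{-1}^1\Gc(2t)^{1/2}\dd t\leq CL^{-1-1/48}$, and (ii) follows.

For (iv), by \eqref{linear} the count in the definition of a good vector is at most $CL^d\int_{-1}^1\Psi(t\beta x)\dd t$. If $|x|\geq CL^\kappa$, the range $|t|\leq L^{-1}$ contributes at most $\frac12L^{d-1-\kappa}$, by \eqref{line}. The contribution of the other range, summed over $x\in Q$, is at most $CL^{2d-2-1/24}$ by Lemma \ref{gauss}. So the number of bad $x\in Q$ is at most $CL^{d\kappa}+CL^{d-1+\kappa-1/24}\leq CL^{d-1-\kappa}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCEP} D. Benedetto, F. Castella, R. Esposito and M. Pulvirenti, From the $N$-body Schr\"odinger equation to the quantum Boltzmann equation: a term-by-term convergence result in the weak coupling regime, \emph{Comm. Math. Phys.} 277 (2008).
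\bibitem{BGRR} V. Bonzom, R. Gurau, A. Riello and V. Rivasseau, Critical behavior of colored tensor models in the large $N$ limit, \emph{Nuclear Phys. B} 853 (2011).
\bibitem{Bou} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, \emph{Geom. Funct. Anal.} 3 (1993).
\bibitem{BC} Y. Bruned and V. Clarisse, Kruskal-style algorithm for cubic Schr\"odinger equation molecule reduction, arXiv:2603.23298.
\bibitem{BGHS} T. Buckmaster, P. Germain, Z. Hani and J. Shatah, Onset of the wave turbulence description of the longtime behavior of the nonlinear Schr\"odinger equation, \emph{Invent. Math.} 225 (2021).
\bibitem{CG} C. Collot and P. Germain, On the derivation of the homogeneous kinetic wave equation, arXiv:1912.10368.
\bibitem{DGG} Y. Deng, P. Germain and L. Guth, Strichartz estimates for the Schr\"odinger equation on irrational tori, \emph{J. Funct. Anal.} 273 (2017).
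\bibitem{DH0} Y. Deng and Z. Hani, On the derivation of the wave kinetic equation for NLS, \emph{Forum Math. Pi} 9 (2021).
\bibitem{DH} Y. Deng and Z. Hani, Full derivation of the wave kinetic equation, \emph{Invent. Math.} 233 (2023); arXiv:2104.11204.
\bibitem{DH2} Y. Deng and Z. Hani, Propagation of chaos and higher order statistics in wave kinetic theory, arXiv:2110.04565.
\bibitem{DH3} Y. Deng and Z. Hani, Derivation of the wave kinetic equation: full range of scaling laws, arXiv:2301.07063.
\bibitem{DH4} Y. Deng and Z. Hani, Long time justification of wave turbulence theory, arXiv:2311.10082.
\bibitem{ESY} L. Erd\H os, M. Salmhofer and H.-T. Yau, Quantum diffusion of the random Schr\"odinger evolution in the scaling limit, \emph{Acta Math.} 200 (2008).
\bibitem{Fei} H. G. Feichtinger, On a new Segal algebra, \emph{Monatsh. Math.} 92 (1981).
\bibitem{HSZ} Z. Hani, J. Shatah and H. Zhu, Inhomogeneous turbulence for the Wick nonlinear Schr\"odinger equation, arXiv:2309.12037.
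\bibitem{LGJV} R. de la Llave, A. Gonz\'alez, \`A. Jorba and J. Villanueva, KAM theory without action-angle variables, \emph{Nonlinearity} 18 (2005).
\bibitem{LS} J. Lukkarinen and H. Spohn, Weakly nonlinear Schr\"odinger equation with random initial data, \emph{Invent. Math.} 183 (2011).
\bibitem{Nel} E. Nelson, The free Markoff field, \emph{J. Funct. Anal.} 12 (1973).
\bibitem{VW} K. Vassilev and B. Wu, Rigorous derivation of the wave kinetic equation for full $\beta$-FPUT system, arXiv:2605.19308.
\bibitem{Wei} F. B. Weissler, Logarithmic Sobolev inequalities and hypercontractive estimates on the circle, \emph{J. Funct. Anal.} 37 (1980).
\end{thebibliography}
\end{document}
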